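\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}

\title{Gaussian decompositions of fermionic states\\ are not asymptotically optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For bosonic Gaussian states, a mixture of pure Gaussian states attains the entanglement of formation on any number of copies. For fermions, a non-Gaussian mixture was recently found to do better on one copy of a four-mode state. This does not decide whether Gaussian mixtures attain the optimal rate on many copies. We show that they do not, even with one mode per party and even when they are allowed a vanishing error. We (i) determine their optimal rate in closed form for the thermal state of two sites coupled by hopping, (ii) construct exact non-Gaussian decompositions of this state whose rate is strictly smaller at every finite positive temperature, by a factor that tends to two at high temperature, and (iii) determine exactly which Gaussian states with maximally mixed marginals have such a gap. The gap persists on an open set of Gaussian states for all numbers of modes. The main tool is an inequality between the entanglement of a pure Gaussian state and the fluctuations of its energy.
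\end{abstract}

\section{Introduction}

Suppose that two parties, $A$ and $B$, wish to share many copies of a mixed Gaussian state $\rho$ of finitely many fermionic modes. They draw a pure state at random from an ensemble whose average is $\rho^{\otimes N}$, and they pay for its entanglement. Can they attain the least possible cost per copy if every state in the ensemble has to be Gaussian?

The least average entanglement of an ensemble is the entanglement of formation \cite{bdsw}. Its regularization is the quantity that governs the asymptotic cost of preparing a state \cite{hht}. The restriction to Gaussian ensembles was introduced for bosons in \cite{wolf}, after Giedke et al.\ \cite{giedke} had shown that it loses nothing for symmetric two-mode states. The bosonic question is now closed. Adesso \cite{ade1} treated general two-mode states, and Gao and Adesso \cite{gao} proved that Gaussian ensembles are optimal for any number of modes and that the resulting quantity is additive.

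Fermions behave differently. Salek et al.\ \cite{salek} showed that additivity can fail in the fermionic theory, and that an optimal ensemble may have to contain states of unequal entanglement. The closest result to ours is due to Adesso \cite{ade2}, who found a Gaussian state with two modes per party for which a non-Gaussian ensemble beats every Gaussian one. Without additivity, however, a gap on one copy says nothing about rates, because Gaussian states that are entangled across the copies could close it. To our knowledge the asymptotic question has remained open.

In this paper we answer it in the negative. The obstruction is a constraint on fluctuations. The members of an ensemble cannot have, on average, a larger energy variance than the mixture that they form. A pure Gaussian state can lower its energy variance only by using more entanglement, and the price is proportional to the number of copies. A non-Gaussian state can squeeze the same fluctuations at a price that vanishes per copy.

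\subsection{Preliminaries}

Party $A$ has $m_A$ modes with Majorana operators $a_1,\dots,a_{2m_A}$, and party $B$ has $m_B$ modes with Majorana operators $b_1,\dots,b_{2m_B}$. These operators are Hermitian, square to one, and anticommute with each other. All states commute with the total parity, so every pure state has a definite parity \cite{bcw}. Copies are combined by the graded tensor product. The entanglement $S(\psi)$ of a pure state $\psi$ is the entropy of its restriction to the algebra generated by the $a_j$. It is additive on products. Logarithms are natural, and $h$ is the binary entropy function. For real matrices we write $X\bullet Y=\Tr XY^T$ and $\|X\|^2=X\bullet X$.

The covariance matrix of a state is
\[
\Gamma=\begin{pmatrix}G_A& C\\ -C^T& G_B\end{pmatrix},\qquad C_{jl}=\ev{ia_jb_l},
\]
where $G_A$ and $G_B$ are antisymmetric with off-diagonal entries $\ev{ia_ja_l}$ and $\ev{ib_jb_l}$. A state is \emph{Gaussian} if its higher moments follow from $\Gamma$ by Wick's rule. As in Wootters' formula \cite{woo}, we put
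\[
e(s)=h\Big(\frac{1+\sqrt{1-s^2}}{2}\Big),\qquad -1\le s\le 1 .
\]
We use the following standard facts \cite{bravyi,botero,demelo}.
\begin{itemize}
\item[(F1)] A pure Gaussian state is the vacuum of a suitable set of modes, and its covariance matrix is orthogonal. In particular $G_A^TG_A+CC^T=I$ and $G_AC+CG_B=0$. Its entanglement is $\frac12\sum_s e(s)$, where $s$ runs over the singular values of $C$ with multiplicity.
\item[(F2)] If $m_A=m_B=n$, then for each pure Gaussian state there are $U,V\in O(2n)$ and $s_i,\nu_i\ge0$ with $s_i^2+\nu_i^2=1$ such that
\[
G_A=U\Big(\bigoplus_{i=1}^n\nu_iJ\Big)U^T,\quad G_B=-V\Big(\bigoplus_{i=1}^n\nu_iJ\Big)V^T,\quad C=U\Big(\bigoplus_{i=1}^n s_iI_2\Big)V^T,
\]
where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $S(\psi)=\sum_ie(s_i)$.
\item[(F3)] Every pure state of two modes is Gaussian. Products of Gaussian states are Gaussian, and every Gaussian state is a mixture of pure Gaussian states.
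\end{itemize}

We compare two rates.

\emph{Unrestricted rate}: Let $E_F(\rho)$ be the infimum of $\E\, S(\psi)$ over all ensembles of pure states with average $\rho$. It is convex, and it is subadditive on products, so the limit
\[
E^\infty(\rho)=\lim_{N\to\infty}\frac1N E_F(\rho^{\otimes N})
\]
exists.

\emph{Gaussian rate}: Let $E_F^G(\rho)$ be the same infimum over ensembles of pure Gaussian states. Call a sequence of ensembles of pure Gaussian states \emph{admissible} for $\rho$ if the average of the $N$th ensemble is at trace distance $\epsilon_N\to0$ from $\rho^{\otimes N}$. We define $E_G^\infty(\rho)$ as the infimum of $\liminf_N\frac1N\E\,S(\psi)$ over admissible sequences.

The Gaussian ensembles are allowed an error while the unrestricted ones are not. For Gaussian $\rho$ we clearly have $E^\infty_G(\rho)\le\lim_N\frac1NE_F^G(\rho^{\otimes N})$. Hence $E^\infty(\rho)<E_G^\infty(\rho)$ is the stronger of the two possible separations.

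\subsubsection{Two classes of Gaussian states}

\begin{definition}
For $0\le\la\le1$, the \emph{hopping state} is the Gaussian state with $m_A=m_B=1$ given by
\[
\rho_\la=\tfrac14(1+\la\, ia_1b_1)(1+\la\, ia_2b_2).
\]
\end{definition}

With $f=(a_1+ia_2)/2$ and $g=(b_2-ib_1)/2$, this is the Gibbs state of $f^\dagger g+g^\dagger f$ at inverse temperature $\beta$, where $\la=\tanh(\beta/2)$.

\begin{definition}
A Gaussian state is \emph{locally maximally mixed} if $G_A=0$ and $G_B=0$. Its \emph{correlations} are the singular values $\la_1,\dots,\la_d$ of $C$, where $d=2\min\{m_A,m_B\}$.
\end{definition}

After an orthogonal change of the $a_j$ and another of the $b_j$, such a state is proportional to $\prod_{j\le d}(1+\la_j\,ia_jb_j)$. The class contains every Gibbs state of a quadratic Hamiltonian whose terms all couple $A$ to $B$. An example is nearest-neighbour hopping on a bipartite lattice at half filling, cut into its two sublattices.

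\subsection{Organization and summary of results}

In Section \ref{sec:gap} we bound the entanglement of a pure Gaussian state from below in terms of the mean and variance of its energy (Theorem \ref{th:ev}). We then construct non-Gaussian decompositions (Claim \ref{cl:squeeze}) and deduce a gap that is linear in the number of copies (Theorem \ref{th:gap}). In Section \ref{sec:rate} we determine the Gaussian rate of the hopping state (Theorem \ref{th:rate}). Together these results give, for $0<\la<1$,
\[
E^\infty(\rho_\la)\ \le\ e(\la)\ <\ \frac{\la}{\sigma}\,e(\sigma)\ =\ E_G^\infty(\rho_\la),
\qquad\text{where}\quad \frac1\sigma-\sigma=\frac12\Big(\frac1\la-\la\Big),\quad 0<\sigma<1.
\]
In Section \ref{sec:general} we show that a locally maximally mixed state has a gap exactly when one of its correlations lies strictly between $0$ and $1$ (Theorem \ref{th:general}), and that the gap is stable under perturbations (Corollary \ref{co:open}). Two technical lemmas are proved in the appendices. Throughout, $E^\infty$ is only bounded from above when there is a gap; we do not determine its exact value.

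\section{The gap is linear in the number of copies}
\label{sec:gap}

The argument has two independent parts. The first is an affine lower bound on the entanglement of pure Gaussian states. Bounds of this kind are the standard route to a convex roof \cite{giedke}. Ours involves a variance, and it is false for non-Gaussian states. The second part reduces the construction of an ensemble to matching one probability distribution, which we do with a squeezed state.

\subsection{Definitions and preliminary results}

For a real matrix $W$ let $H_W=\sum_{j,l}W_{jl}\,ia_jb_l$.

\begin{lemma}
\label{le:wick}
In every Gaussian state, $\ev{H_W}=W\bullet C$ and
\begin{equation}
\Var(H_W)=\|W\|^2-\Tr(W^TCW^TC)-(G_AW)\bullet(WG_B).
\label{eq:var}
\end{equation}
\end{lemma}
\begin{proof}
The real part of $\ev{(ia_jb_l)(ia_{j'}b_{l'})}$ equals
\[
\delta_{jj'}\delta_{ll'}+C_{jl}C_{j'l'}-C_{jl'}C_{j'l}-(G_A)_{jj'}(G_B)_{ll'} .
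\]
For $j\ne j'$ and $l\ne l'$ this is Wick's rule. If exactly one index is repeated, the operator is anti-Hermitian and both sides vanish. If both are repeated, both sides equal one. Multiply by $W_{jl}W_{j'l'}$ and sum.
\end{proof}

Let $r(s)=1/s-s$, which maps $(0,1]$ decreasingly onto $[0,\infty)$. For $0<\sigma<1$ define
\begin{equation}
\gamma_\sigma=\frac{\sigma e'(\sigma)-e(\sigma)}{1+\sigma^2},\qquad
\alpha_\sigma=\frac{e(\sigma)}{\sigma}+\gamma_\sigma r(\sigma).
\label{eq:ag}
\end{equation}

\begin{lemma}
\label{le:scalar}
The following hold.
\begin{itemize}
\item[(a)] The function $e(s)-s^2/6$ is even and convex on $[-1,1]$, and $|e'|\le 1$. In particular $e(s)/s$ is strictly increasing on $(0,1]$, and $\alpha_\sigma,\gamma_\sigma>0$.
\item[(b)] For all $0<\sigma<1$ and all $s,x\in[0,1]$,
\[
e(s)\ \ge\ \alpha_\sigma\, sx-\gamma_\sigma\, x^2(1-s^2).
\]
\end{itemize}
\end{lemma}
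\begin{proof}
See Appendix \ref{ap:scalar}.
\end{proof}

In the rest of this section and in Section \ref{sec:rate}, each party has $n$ modes, and
\[
X_j=ia_jb_j,\qquad H=\sum_{j=1}^{2n}X_j .
\]
The $X_j$ commute and have eigenvalues $\pm1$. In the state $\rho_\la^{\otimes n}$ they are independent with mean $\la$, so that
\begin{equation}
\ev{H}=2n\la,\qquad \Var(H)=2n(1-\la^2).
\label{eq:moments}
\end{equation}

\subsection{An entanglement--variance inequality for pure Gaussian states}

The next claim separates the contributions of the individual entangled pairs of modes, however they are oriented relative to $H$.

\begin{claim}
\label{cl:modes}
Let $\psi$ be a pure Gaussian state, with $s_i,\nu_i$ as in (F2). There are numbers $x_1,\dots,x_n\in[-1,1]$ such that
\[
\ev{H}_\psi=2\sum_{i=1}^n s_ix_i,\qquad \Var_\psi(H)\ge4\sum_{i=1}^n\nu_i^2x_i^2 .
\]
\end{claim}
\begin{proof}
Partition the orthogonal matrix $O=V^TU$ into $2\times2$ blocks $O_{il}$, and put $x_i=\frac12\Tr O_{ii}\in[-1,1]$. Then $\ev{H}_\psi=\Tr C=2\sum_is_ix_i$.

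Write $O_{il}=P_{il}+Q_{il}$, where $P_{il}$ is in the span of $I_2$ and $J$, and $Q_{il}$ is symmetric and traceless. Then $P_{il}$ commutes with $J$, $Q_{il}$ anticommutes with $J$, and $P_{il}\bullet Q_{il}=0$. The three terms of \eqref{eq:var} with $W=I$ are
\begin{align*}
\|I\|^2&=\sum_{i,l}\|O_{il}\|^2,\\
\Tr C^2&=\sum_{i,l}s_is_l\Tr(O_{il}O_{li})\ \le\ \sum_{i,l}s_is_l\|O_{il}\|^2,\\
-\,G_A\bullet G_B&=\sum_{i,l}\nu_i\nu_l\,(O_{il}J)\bullet(JO_{il})=\sum_{i,l}\nu_i\nu_l\big(\|P_{il}\|^2-\|Q_{il}\|^2\big).
\end{align*}
The inequality uses $\Tr(O_{il}O_{li})\le\frac12(\|O_{il}\|^2+\|O_{li}\|^2)$. Therefore
\[
\Var_\psi(H)\ge\sum_{i,l}\Big[(1-s_is_l+\nu_i\nu_l)\|P_{il}\|^2+(1-s_is_l-\nu_i\nu_l)\|Q_{il}\|^2\Big].
\]
Every coefficient is non-negative, because $s_is_l+\nu_i\nu_l\le1$. Keep only the terms $\|P_{ii}\|^2$. Their coefficients are $2\nu_i^2$, and $\|P_{ii}\|^2\ge2x_i^2$ since $\Tr P_{ii}=2x_i$.
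\end{proof}

\begin{theorem}
\label{th:ev}
For every $n$, every pure Gaussian state $\psi$ with $n$ modes per party, and every $0<\sigma<1$,
\begin{equation}
S(\psi)\ \ge\ \frac{\alpha_\sigma}{2}\ev{H}_\psi-\frac{\gamma_\sigma}{4}\Var_\psi(H).
\label{eq:ev}
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma \ref{le:scalar}(b) to each pair $(s_i,|x_i|)$, sum over $i$, and use Claim \ref{cl:modes} together with $\alpha_\sigma,\gamma_\sigma>0$.
\end{proof}

\subsection{A non-Gaussian decomposition}

Let $T=n-H/2$ be the number of indices $j$ with $X_j=-1$. Put $p=(1+\la)/2$ and $q=(1-\la)/2$. In the state $\rho_\la^{\otimes n}$, the observable $T$ has the distribution
\[
P(t)=\binom{2n}{t}q^tp^{2n-t}.
\]
The following reduction is an instance of the symmetrization method of Vollbrecht and Werner \cite{vw}.

\begin{lemma}
\label{le:twirl}
Suppose that $T$ has distribution $P'$ in the average state of an ensemble of pure states. Then there is an ensemble with the same average entanglement whose average state is at trace distance $\frac12\sum_t|P(t)-P'(t)|$ from $\rho_\la^{\otimes n}$. If the first ensemble is Gaussian, so is the second.
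\end{lemma}
\begin{proof}
Conjugate by each $X_j$ independently with probability $\frac12$. Then apply a uniformly random permutation of the pairs $(a_j,b_j)$. These are Gaussian unitaries that commute with $T$ and map the algebra of $A$ onto itself. They therefore preserve Gaussianity and entanglement.

The joint eigenspaces of the $X_j$ are one-dimensional. The first step makes the average state diagonal in this basis, and the second makes it uniform on each eigenspace of $T$. The state $\rho_\la^{\otimes n}$ has the same form.
\end{proof}

We build states out of $n$ \emph{blocks}. Block $k$ consists of the $k$th mode of each party, and $Z_k=ia_{2k-1}a_{2k}$. The operator $Z_k$ anticommutes with $X_{2k-1}$ and $X_{2k}$ and commutes with the other $X_j$. Measuring in a basis cannot decrease entropy, and entropy is subadditive. Hence every pure state satisfies
\begin{equation}
S(\psi)\le\sum_{k=1}^nh\Big(\frac{1+\ev{Z_k}_\psi}{2}\Big).
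\label{eq:sub}
\end{equation}
Three states of a block are needed:
\begin{itemize}
\item $\ket0$, with $X_{2k-1}=X_{2k}=1$, which contributes $0$ to $T$;
\item $\ket1=Z_k\ket0$, with $X_{2k-1}=X_{2k}=-1$, which contributes $2$ to $T$;
\item $\ket o$, with $X_{2k-1}X_{2k}=-1$ and $Z_k=1$, which contributes $1$ to $T$ and nothing to \eqref{eq:sub}.
\end{itemize}
The states $\ket0$ and $\ket1$ have the same parity. They span a qubit on which $Z_k$ acts as the bit flip.

\begin{claim}
\label{cl:squeeze}
For $0\le\la\le1$ we have $E_F(\rho_\la^{\otimes n})\le n\,e(\la)+o(n)$.
\end{claim}
\begin{proof}
The state $\rho_0$ is a mixture of product states, and $\rho_1$ is pure with entanglement $\log2=e(1)$. So let $0<\la<1$.

For $b\in\{0,1\}$ let $\pi_b=\frac12\big(1+(-1)^b\la^{2n}\big)$ be the probability under $P$ that $t\equiv b\pmod2$. Put $n_b=n-b$ and
\begin{equation}
\ket{\psi_b}=\ket{o}^{\otimes b}\otimes\sum_{i=0}^{n_b}u_i\ket{D_i},\qquad u_i=\sqrt{P(2i+b)/\pi_b}.
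\label{eq:psi}
\end{equation}
Here $\ket{D_i}$ is the normalized uniform superposition of the strings in $\{0,1\}^{n_b}$ with $i$ ones. The state $\psi_b$ has a definite parity. In the ensemble that chooses $\psi_b$ with probability $\pi_b$, the distribution of $T$ is exactly $P$. Lemma \ref{le:twirl} gives
\[
E_F(\rho_\la^{\otimes n})\le\max_b S(\psi_b).
\]

By symmetry, $\ev{Z_k}$ takes the same value $z$ on all $n_b$ qubit blocks of $\psi_b$. The sum of the bit flips has matrix element $\sqrt{(i+1)(n_b-i)}$ between $\ket{D_i}$ and $\ket{D_{i+1}}$. Hence
\[
z=2\sum_{i=0}^{n_b-1}u_i^2\cdot\frac{\sqrt{(i+1)(n_b-i)}}{n_b}\cdot\frac{u_{i+1}}{u_i},
\qquad
\frac{u_{i+1}}{u_i}=\frac qp\sqrt{\frac{(2n-t)(2n-t-1)}{(t+1)(t+2)}},
\]
where $t=2i+b$. Since $\pi_b\to\frac12$, the law of large numbers shows that $i/n\to q$ in probability under the weights $u_i^2$. When $i/n\to q$, the second factor in the sum tends to $\sqrt{pq}$ and the third tends to $1$. All terms are non-negative, so
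\[
\liminf_n z\ge2\sqrt{pq}=\sqrt{1-\la^2}.
\]
Now \eqref{eq:sub} gives $S(\psi_b)\le n\,e(\la)+o(n)$.
\end{proof}

\begin{remark}
The Gaussian state $(\sqrt p\ket0+\sqrt q\ket1)^{\otimes n}$ has entanglement $n\,e(\la)$ and the correct mean of $T$. Its variance is $4npq$, however, and that of $P$ is only $2npq$. The states \eqref{eq:psi} are spin-squeezed versions of it, in the sense of Kitagawa and Ueda \cite{ku}. The squeezing halves the variance and leaves the one-block marginals asymptotically unchanged.
\end{remark}

\subsection{Gaussian decompositions are strictly suboptimal}

For $0<\la<1$ let $\sigma=\sigma(\la)\in(\la,1)$ be the solution of $r(\sigma)=r(\la)/2$, and put
\[
\mathcal G(\la)=\frac{\la}{\sigma}\,e(\sigma).
\]
For this value of $\sigma$ we have $(1-\la^2)/2=\la\, r(\sigma)$. So \eqref{eq:ag} gives
\begin{equation}
\alpha_\sigma\la-\gamma_\sigma\frac{1-\la^2}{2}=\mathcal G(\la).
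\label{eq:value}
\end{equation}

\begin{theorem}
\label{th:gap}
Let $0<\la<1$. Then $E_F^G(\rho_\la^{\otimes n})\ge n\,\mathcal G(\la)$ for every $n$, whereas
\[
E^\infty(\rho_\la)\le e(\la)<\mathcal G(\la).
\]
Moreover $\mathcal G(\la)/e(\la)\to2$ as $\la\to0$.
\end{theorem}
\begin{proof}
Take any ensemble of pure Gaussian states with average $\rho_\la^{\otimes n}$. By \eqref{eq:moments} and the law of total variance,
\[
\E\ev{H}_\psi=2n\la,\qquad \E\Var_\psi(H)\le2n(1-\la^2).
\]
Averaging \eqref{eq:ev} and using \eqref{eq:value} gives $\E\,S(\psi)\ge n\,\mathcal G(\la)$.

The bound on $E^\infty$ is Claim \ref{cl:squeeze}. Since $\sigma>\la$ and $e(s)/s$ is strictly increasing, $e(\la)<\mathcal G(\la)$. Finally, as $\la\to0$ we have $\sigma\sim2\la$, and $e(s)\sim\frac12s^2\log(1/s)$ as $s\to0$. Hence $\mathcal G(\la)/e(\la)\to\frac12\cdot4=2$.
\end{proof}

\begin{remark}
At $\la=\frac12$, the two rates $e(\la)$ and $\mathcal G(\la)$ are approximately $0.355$ and $0.421$ ebits per copy. The gap cannot be seen on one copy, because $E_F(\rho_\la)=E_F^G(\rho_\la)$ by (F3).
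\end{remark}

\section{The Gaussian rate of the hopping state}
\label{sec:rate}

We now show that $\mathcal G(\la)$ is exactly the Gaussian rate. The proof of Theorem \ref{th:gap} does not yet give the converse. A trace-distance error $\epsilon$ can change the variance of $H$ by an amount of order $\epsilon n^2$, while the variance that matters is of order $n$. The following lemma removes this difficulty. It is stated in the generality needed in Section \ref{sec:general}.

\begin{lemma}
\label{le:robust}
Let $\rho$ be any state, let $K=\sum_jw_j\,ia_jb_j$ with $|w_j|\le1$, and let $K_N$ be the sum of the copies of $K$ over $N$ systems. Every sequence of ensembles that is admissible for $\rho$ satisfies
\[
\limsup_{N\to\infty}\frac1N\,\E\Var_\psi(K_N)\le\Var_\rho(K).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{ap:robust}.
\end{proof}

\begin{theorem}
\label{th:rate}
For $0<\la<1$ we have $E_G^\infty(\rho_\la)=\mathcal G(\la)$.
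\end{theorem}
\begin{proof}
\emph{Converse.} Take an admissible sequence. Since $H$ has operator norm $2n$, we have $\E\ev{H}_\psi=2n\la+o(n)$. Lemma \ref{le:robust} gives $\E\Var_\psi(H)\le2n(1-\la^2)+o(n)$. By \eqref{eq:ev} and \eqref{eq:value}, $\E\,S(\psi)\ge n\,\mathcal G(\la)-o(n)$.

\emph{Achievability.} Put $m=\lfloor n\la/\sigma\rfloor$, which is less than $n$, and put $y=(1-\sigma)/2$. Prepare the blocks as follows:
\begin{itemize}
\item $m$ blocks in the state $\sqrt{1-y}\,\ket0+\sqrt y\,\ket1$;
\item one block in the state $\ket0$ or $\ket o$, each with probability $\frac12$;
\item the other $n-m-1$ blocks in the state $\ket o$.
\end{itemize}
Both resulting states are Gaussian by (F3). On each of the first $m$ blocks, $\ev{Z_k}=\sqrt{1-\sigma^2}$. By \eqref{eq:sub}, the entanglement is at most $m\,e(\sigma)+\log2\le n\,\mathcal G(\la)+\log2$.

In this ensemble $T$ is distributed as $n-m-1+2Y+Y'$, where $Y$ is binomial with parameters $(m,y)$ and $Y'$ is an independent fair bit. Its mean and variance are
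\begin{align*}
n-m\sigma-\tfrac12&=n(1-\la)+O(1),\\
m(1-\sigma^2)+\tfrac14&=n\la\, r(\sigma)+O(1)=\tfrac n2(1-\la^2)+O(1).
\end{align*}
These agree with the mean and variance of $P$ up to $O(1)$. The bit $Y'$ spreads the mass of $2Y$ evenly over both parities.

Apply the de Moivre--Laplace local limit theorem \cite[Ch.~VII]{feller} to $Y$ and to $P$. For each fixed $L$, the ratio of the two mass functions of $T$ tends to one, uniformly on $|t-n(1-\la)|\le L\sqrt n$. By Chebyshev's inequality, each has mass $O(L^{-2})$ outside this range. Their total variation distance therefore tends to zero, and Lemma \ref{le:twirl} yields an admissible sequence.
\end{proof}

\begin{remark}
The optimal Gaussian ensemble leaves a fraction $1-\la/\sigma$ of the blocks in a product state with no energy fluctuations. It restores the mean energy by entangling the other blocks more strongly. The convexity of $e$ makes this more expensive than treating all blocks alike.
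\end{remark}

\section{Locally maximally mixed states}
\label{sec:general}

When the correlations are unequal, a Gaussian state on $N$ copies may pair Majorana operators that belong to different correlations. We handle this by a stability argument. A Gaussian ensemble whose rate is close to $\frac12\sum_je(\la_j)$ must have almost the same matrix $C$ in all its members, and purity then forces the energy variance to be twice too large.

\subsection{A lower bound on the Gaussian rate of an arbitrary state}

\begin{claim}
\label{cl:lower}
Let $\rho$ be any state. For $j\le d=2\min\{m_A,m_B\}$ put $\la_j=\ev{ia_jb_j}_\rho$, and define
\[
K=\sum_j\la_j\,ia_jb_j,\qquad \ell=\sum_j\la_j^2,\qquad v=\sum_j\la_j^2(1-\la_j^2).
\]
If $\ell>0$, then
\begin{equation}
E_G^\infty(\rho)\ \ge\ \frac12\sum_je(\la_j)+\frac{\big(\max\{2v-\Var_\rho(K),\,0\}\big)^2}{432\,\ell}.
\label{eq:lower}
\end{equation}
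\end{claim}
\begin{proof}
Consider $N$ copies. Let $\Lambda$ be the matrix with $H_\Lambda=K_N$. It has the entries $\la_j$, each repeated $N$ times, in $Nd$ positions that lie in distinct rows and columns, and it is zero elsewhere. We index these positions by $\kappa$. Note that
\[
\|\Lambda\|^2=N\ell,\qquad \|\Lambda\|^2-\|\Lambda^T\Lambda\|^2=Nv .
\]
Let $\psi$ be a pure Gaussian state of the $N$ copies, and put $\Delta=C-\Lambda$. The matrices $G_A$, $G_B$, $C$ and $\Lambda$ all have operator norm at most one.

\emph{Step 1: entanglement.} By Lemma \ref{le:scalar}(a), the function $\eta(s)=\frac12e(s)-\frac1{12}s^2$ is even and convex, and hence increasing on $[0,1]$. The numbers $|C_\kappa|$ are weakly majorized by the singular values of $C$ \cite[Ch.~9]{moa}. So (F1) gives
\[
S(\psi)\ge\sum_\kappa\eta(C_\kappa)+\tfrac1{12}\|C\|^2 .
\]
Bound each $\eta(C_\kappa)$ by the tangent of $\eta$ at $\Lambda_\kappa$, and expand $\|C\|^2=\|\Lambda\|^2+2\Lambda\bullet\Delta+\|\Delta\|^2$. We obtain
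\begin{equation}
S(\psi)\ge\frac N2\sum_je(\la_j)+\frac12\sum_\kappa e'(\Lambda_\kappa)\Delta_\kappa+\frac1{12}\|\Delta\|^2 .
\label{eq:step1}
\end{equation}

\emph{Step 2: variance.} We bound the terms of \eqref{eq:var} with $W=\Lambda$. Since $\Tr M^2\le\|M\|^2$ for every square matrix $M$, (F1) gives
\[
\|\Lambda\|^2-\Tr(\Lambda^TC\Lambda^TC)\ \ge\ \|\Lambda\|^2-\|C^T\Lambda\|^2=\|G_A\Lambda\|^2 .
\]
The relation $G_AC+CG_B=0$ can be written as $\Lambda G_B=-G_A\Lambda-G_A\Delta-\Delta G_B$. Hence
\[
-(G_A\Lambda)\bullet(\Lambda G_B)\ \ge\ \|G_A\Lambda\|^2-2\|\Lambda\|\,\|\Delta\| .
\]
Finally,
\[
\|G_A\Lambda\|^2=\|\Lambda\|^2-\|\Lambda^T\Lambda\|^2-(\Delta^T\Lambda)\bullet\big((C+\Lambda)^T\Lambda\big)\ \ge\ Nv-2\|\Lambda\|\,\|\Delta\| .
\]
Combining the three estimates,
\begin{equation}
\Var_\psi(K_N)\ge2Nv-6\sqrt{N\ell}\,\|\Delta\| .
\label{eq:step2}
\end{equation}

\emph{Step 3: averaging.} Take an admissible sequence. From \eqref{eq:step2}, Lemma \ref{le:robust} and Jensen's inequality,
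\[
\liminf_N\frac1N\,\E\|\Delta\|^2\ \ge\ \frac{\big(\max\{2v-\Var_\rho(K),0\}\big)^2}{36\,\ell}.
\]
Each $C_\kappa$ is the expectation of an observable of norm one, so $|\E\,\Delta_\kappa|\le2\epsilon_N$. Since $|e'|\le1$, the middle term of \eqref{eq:step1} has average $o(N)$. Averaging \eqref{eq:step1} proves the claim.
\end{proof}

\subsection{Characterization of the states with a gap}

\begin{theorem}
\label{th:general}
Let $\rho$ be a locally maximally mixed Gaussian state with correlations $\la_1,\dots,\la_d$. If $0<\la_j<1$ for some $j$, then
\[
E^\infty(\rho)\ \le\ \frac12\sum_je(\la_j),\qquad
E_G^\infty(\rho)\ \ge\ \frac12\sum_je(\la_j)+\frac{\big(\sum_j\la_j^2(1-\la_j^2)\big)^2}{432\sum_j\la_j^2},
\]
and so $E^\infty(\rho)<E^\infty_G(\rho)$. Otherwise $E^\infty(\rho)=E_G^\infty(\rho)=\frac12\sum_je(\la_j)$.
\end{theorem}
\begin{proof}
Choose the Majorana operators so that $\rho$ is proportional to $\prod_j(1+\la_j\,ia_jb_j)$. Take $2n$ copies and group the operators by the index $j$. This exhibits $\rho^{\otimes2n}$ as the product of the states $\rho_{\la_j}^{\otimes n}$, $j\le d$, and of a maximally mixed state of the leftover modes of one party. Subadditivity and Claim \ref{cl:squeeze} give the upper bound on $E^\infty(\rho)$.

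The observables $ia_jb_j$ are independent in $\rho$. Thus $\Var_\rho(K)=v$ in Claim \ref{cl:lower}, which gives the lower bound on $E_G^\infty(\rho)$.

Suppose now that $k$ of the correlations equal $1$ and the others equal $0$. Then $\rho^{\otimes2n}$ is the product of the pure Gaussian state $\rho_1^{\otimes kn}$ and a mixture of unentangled pure Gaussian states. Hence both rates are at most $\frac k2\log2$; for an odd number of copies, decompose the last copy by (F3). Every pure state in the support of $\rho^{\otimes2n}$ contains the factor $\rho_1^{\otimes kn}$, so $E^\infty(\rho)\ge\frac k2\log2$. The same lower bound for $E^\infty_G(\rho)$ is trivial if $k=0$, and follows from Claim \ref{cl:lower} if $k>0$.
\end{proof}

In particular, there is a gap at every finite positive temperature for every nonzero quadratic Hamiltonian whose terms all couple $A$ to $B$. The gap does not depend on the marginals being exactly maximally mixed.

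\begin{corollary}
\label{co:open}
For all $m_A,m_B\ge1$, the inequality $E^\infty(\rho)<E_G^\infty(\rho)$ holds on a nonempty open subset of the Gaussian states.
\end{corollary}
\begin{proof}
Let $\bar\rho$ be locally maximally mixed, with all correlations in $(0,1)$, and choose the Majorana operators as in the last proof. The right side of \eqref{eq:lower} is continuous in $\rho$ near $\bar\rho$, and at $\bar\rho$ it exceeds $E^\infty(\bar\rho)$. It remains to show that $E^\infty$ is upper semicontinuous at $\bar\rho$.

Fix $0<\delta<1$. Since $\bar\rho$ has full rank, every $\rho$ close enough to it can be written as $(1-\delta)\bar\rho+\delta\tau$ for some state $\tau$. Expand $\rho^{\otimes N}$ into products of copies of $\bar\rho$ and $\tau$. Convexity and subadditivity of $E_F$, with the law of large numbers, give
\[
E^\infty(\rho)\le(1-\delta)E^\infty(\bar\rho)+\delta\, m_A\log2 . \qedhere
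\]
\end{proof}

\section{Conclusion}

Gaussian decompositions do not attain the regularized entanglement of formation of fermionic Gaussian states. This holds already for one mode per party, it survives a vanishing error, and the loss can come arbitrarily close to a factor of two or exceed it. For the hopping state we found the optimal Gaussian rate exactly. Among locally maximally mixed states we identified all those for which Gaussian decompositions are asymptotically optimal.

We have not proved that our non-Gaussian decompositions are optimal. Their optimality would follow from the inequality $S(\psi)\ge\frac12\sum_je(\ev{ia_jb_j}_\psi)$ for all pure states. Step 1 of Claim \ref{cl:lower} gives it for Gaussian states only. In general it would be a logarithmic Sobolev inequality for even elements of a Clifford algebra, stronger than those of Gross \cite{gross} and of Carlen and Lieb \cite{cl}, and we leave it open.

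\appendices

\section{Proof of Lemma \ref{le:scalar}}
\label{ap:scalar}

For $0<s<1$ put $\nu=\sqrt{1-s^2}$. Differentiation gives
\begin{equation}
e'(s)=s\,\frac{\artanh\nu}{\nu},\qquad
e''(s)=\frac{\artanh\nu-\nu}{\nu^3}=\sum_{j\ge0}\frac{\nu^{2j}}{2j+3}\ \ge\ \frac13 .
\label{eq:der}
\end{equation}
The function $e$ is even and continuously differentiable on $[-1,1]$, with $e(0)=e'(0)=0$, $e(1)=\log2$ and $e'(1)=1$. Part (a) follows. For part (b) we need two further properties.

\emph{The function $(1-s^2)e(s)/s^2$ is decreasing on $(0,1]$.} By \eqref{eq:der}, $e'(s)/s$ is decreasing in $s$. So $e$ is a concave function of $s^2$ that vanishes at zero, and $e(s)/s^2$ is decreasing. The factor $1-s^2$ is non-negative and decreasing as well.

\emph{The function $\varphi$ defined on $[0,\infty)$ by $\varphi(r(s))=e(s)/s$ is convex.} Since $r'(s)=-(1+s^2)/s^2$, we have $\varphi'(r(s))=-\gamma_s$. As $r$ is decreasing, it suffices to show that $\gamma_s$ increases with $s$. Its derivative has the sign of
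\[
(1+s^2)e''(s)-2\big(se'(s)-e(s)\big).
\]
By \eqref{eq:der},
\[
(1+s^2)e''(s)=(2-\nu^2)\sum_{j\ge0}\frac{\nu^{2j}}{2j+3}
=\frac23+\sum_{j\ge1}\frac{2j-1}{(2j+1)(2j+3)}\,\nu^{2j}\ \ge\ \frac23 .
\]
The function $se'(s)-e(s)$ is increasing, so it is at most $1-\log2<\frac13$. The derivative is therefore positive.

By convexity, $\varphi$ lies above its tangent at $r(\sigma)$. In view of \eqref{eq:ag}, this means that
\begin{equation}
\varphi(u)\ge\alpha_\sigma-\gamma_\sigma u\qquad\text{for all }u\ge0 .
\label{eq:tangent}
\end{equation}
Now let $0<s<1$ and $0<x\le1$, and define $s'\in[s,1)$ by $r(s')=x\,r(s)$. The first property says that
\[
r(s)\,\frac{e(s)}{s}\ \ge\ r(s')\,\frac{e(s')}{s'} .
\]
Divide by $r(s)>0$ and use \eqref{eq:tangent} to get
\[
\frac{e(s)}{s}\ \ge\ x\,\varphi\big(x\,r(s)\big)\ \ge\ \alpha_\sigma x-\gamma_\sigma x^2r(s).
\]
Multiplying by $s$ gives part (b). The boundary values of $s$ and $x$ follow by continuity. \hfill$\square$

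\section{Proof of Lemma \ref{le:robust}}
\label{ap:robust}

We first bound the fourth central moment of $K_N$ in an arbitrary pure Gaussian state $\psi$. Let $M=N(m_A+m_B)$ be the total number of modes. By (F1), $\psi$ is the vacuum of some modes $c_1,\dots,c_M$. In terms of these,
\[
K_N-\ev{K_N}_\psi=R^\dagger+R+D,\qquad
R^\dagger=\tfrac12\sum_{i,l}F_{il}\,c_i^\dagger c_l^\dagger,\qquad D=\sum_{i,l}F'_{il}\,c_i^\dagger c_l .
\]
The matrices $F$ and $F'$ are blocks of the Bogoliubov--de Gennes matrix of $K_N$, whose nonzero eigenvalues are among the numbers $\pm2w_j$. So both have operator norm at most $2$. After a unitary change of the $c_i$, we may assume that $R^\dagger=\sum_iz_i\,c_{2i-1}^\dagger c_{2i}^\dagger$ with $|z_i|\le2$. Then
\[
V_\psi:=\Var_\psi(K_N)=\sum_i|z_i|^2\le2M .
\]
Applying $K_N-\ev{K_N}_\psi$ twice to $\psi$ gives
\[
(R^\dagger)^2\psi+DR^\dagger\psi+V_\psi\,\psi .
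\]
The three terms have four, two and zero particles, so they are orthogonal. The first has squared norm $4\sum_{i<l}|z_i|^2|z_l|^2\le2V_\psi^2$. The second has squared norm at most $16V_\psi$, because $D$ has norm at most $4$ on two-particle states. Hence
\begin{equation}
\big\langle(K_N-\ev{K_N}_\psi)^4\big\rangle_\psi\le3V_\psi^2+16V_\psi=O(N^2),
\label{eq:fourth}
\end{equation}
uniformly in $\psi$.

Now draw $\psi$ from the $N$th ensemble. Given $\psi$, let $Y$ and $Y'$ be two independent outcomes of measuring
\[
\frac{K_N-N\ev{K}_\rho}{\sqrt N}
\]
in the state $\psi$. Then $\E(Y-Y')^2=\frac2N\E V_\psi$. By \eqref{eq:fourth}, $\E(Y-Y')^4\le c$ for a constant $c$ that does not depend on $N$.

Put $v_0=\Var_\rho(K)$. The law of $Y$ is within total variation distance $\epsilon_N$ of a law with mean zero and variance $v_0$. Fix $L>0$, and let $\theta(y)=\max\{-L,\min\{y,L\}\}$. Then
\[
\E\,\theta(Y)^2\le v_0+L^2\epsilon_N,\qquad \Pr(|Y|>L)\le v_0/L^2+\epsilon_N .
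\]
Since $Y$ and $Y'$ are conditionally independent and identically distributed,
\[
\E\big(\theta(Y)-\theta(Y')\big)^2\le2\,\E\,\theta(Y)^2 .
\]
If $|Y|\le L$ and $|Y'|\le L$, then $Y-Y'=\theta(Y)-\theta(Y')$. On the complementary event we apply the Cauchy--Schwarz inequality. This gives
\[
\frac2N\,\E V_\psi\ \le\ 2(v_0+L^2\epsilon_N)+\sqrt{2c\,(v_0/L^2+\epsilon_N)} .
\]
Let $N\to\infty$ and then $L\to\infty$. \hfill$\square$

\end{document}
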